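\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbf{E}}
\newcommand{\br}{\bar\rho}
\DeclareMathOperator{\cost}{cost}

\title{Correlation Clustering with Many Levels.\\
A $(5/3+\varepsilon)$-Approximation for Ultrametric Violation Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ultrametric Violation Distance asks for a hierarchical clustering that disagrees with as few given pairwise distances as possible. With two distinct distances, it is Correlation Clustering on complete graphs. We give a polynomial-time $(5/3+\varepsilon)$-approximation for any number of distinct distances. This improves the $5$-approximation of Charikar and Gao and goes below $2$, a lower bound on the integrality gap of the standard linear program. The main step shows that, up to an additive error of $\varepsilon\,OPT$, a hierarchy of any depth splits into independent pieces, each of which has a one-level cluster linear program that we can solve. We round these programs with the help of a variant of the Pivot algorithm.
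\end{abstract}

\section{Introduction}

This paper is about the multi-level version of Correlation Clustering. In the one-level problem of Bansal, Blum, and Chawla~\cite{BBC}, every pair of objects is labeled similar or dissimilar, and we look for a clustering that contradicts few labels. Often a classifier says more than that: two organisms may belong to the same species, only to the same genus, or only to the same family. Then every pair $(u,v)$ has a value $d(u,v)>0$, and the output should be a hierarchy of clusterings. Such a hierarchy is an \emph{ultrametric}, that is, a metric $\rho$ with $\rho(u,w)\le\max\{\rho(u,v),\rho(v,w)\}$ for all $u,v,w$. The cost of $\rho$ is the number of pairs with $\rho(u,v)\ne d(u,v)$. The problem of minimizing this cost is called \emph{Ultrametric Violation Distance}, or $\ell_0$ ultrametric fitting.

Much of what is known about one level builds on the \textsc{Pivot} algorithm of Ailon, Charikar, and Newman~\cite{ACN}. It gives a $3$-approximation, and Chakrabarty and Makarychev~\cite{CM} showed that one pass and $O(n/\varepsilon)$ words of memory suffice for a factor of $3+\varepsilon$. Pivoting on the standard linear program (LP) gives $2.06$~\cite{CMSY}, while the integrality gap of that LP is at least $2$~\cite{CGW}. Stronger relaxations led to the factors $1.994+\varepsilon$~\cite{CLN} and $1.73+\varepsilon$~\cite{CLLN}. The cluster LP of Cao et al.~\cite{Cao} gave $1.485+\varepsilon$, which Garc\'ia-Soriano and Schohn~\cite{GS} recently improved to $1.3865+\varepsilon$.

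The multi-level problem has lagged behind. Cohen-Addad, Fan, Lee, and de Mesmay~\cite{CFLM} found the first constant factor approximation. Charikar and Gao~\cite{CG} obtained a factor of $5$ by pivoting on the standard LP, and An, Kao, Lee, and Lee~\cite{AKLL} gave another algorithm with the same factor. We know of no better bound. The stronger relaxations are hard to use here, because they can be solved only up to an additive error for each undecided pair. In a deep hierarchy, a decision at one level affects all levels below it, and there may be $n-1$ levels.

\paragraph{Our Results.}
We give a $(5/3+\varepsilon)$-approximation. We organize the hierarchy by the \emph{sizes} of its clusters rather than by their levels. Every vertex $v$ gets a number $s(v)$, and these numbers sum to $O(OPT)$. The place of $v$ among clusters much larger than $s(v)$ is forced. Its place among clusters much smaller than $s(v)$ hardly affects the cost. So each vertex has to be optimized in only one range of sizes, where an additive error is affordable.

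\paragraph{Model.}
The input is a set $V$ of $n$ vertices and an arbitrary positive value $d(u,v)$ for every pair. We denote the minimum cost of an ultrametric by $OPT$. A nondecreasing positive function of the distances turns an ultrametric into an ultrametric. Hence, we may assume that $d$ and all ultrametrics take values in $\{1,\dots,L\}$ on distinct vertices, where $L\le n^2$.

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon>0$, Algorithm 1 (see Figure~\ref{fig:alg}) runs in polynomial time and returns an ultrametric of expected cost at most $(5/3+\varepsilon)\,OPT$.
\end{theorem}

Kipouridis~\cite{Kip} proved that every $\alpha$-approximation for our problem yields a $6\alpha$-approximation for the version in which $\rho$ may be any tree metric. Independent repetitions make the bound of Theorem~\ref{thm:main} hold with high probability, so the factor of $30$ for tree metrics improves as well.

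\begin{corollary}
Fitting a tree metric with the minimum number of disagreements has a randomized polynomial-time $(10+\varepsilon)$-approximation for every fixed $\varepsilon>0$.
\end{corollary}

Our algorithm is not a streaming algorithm, and its running time, $n^{2^{O(1/\varepsilon)}}$, is not practical. It does not improve the factor for one level. Whether that factor can be matched for many levels remains open.

\subsection{Related Work}

The problem is hard to approximate within any factor below $24/23$, under randomized reductions, already for one level~\cite{Cao}. Carmel, Das, Kipouridis, and Pipis~\cite{CDKP} gave a single-pass semi-streaming constant factor approximation. The $\ell_1$ objective, which we do not consider, was studied in~\cite{AC,CDKPT,AKLL}.

We borrow several tools. Our LP is the cluster LP of~\cite{Cao} with a tree attached to each cluster. We solve it by approximate dual separation in a small universe, as is done for one level in~\cite{GS}, using the sampling method of~\cite{AKK,GGR} for dense problems. Mixing Kleinberg--Tardos rounding~\cite{KT} with a pivot rule through pair budgets comes from~\cite{CLLN,Cao}. Lemma~\ref{lem:stable} plays the role of their preclustering. Related uses of nearly error-free clusters and of local moves appear in~\cite{CFLM,KS}. The choice of scales is a shifting argument~\cite{HM}. The new parts are the decomposition by cluster size, the separation oracle for trees, and a pivot rule that inserts vertices into a sampled tree.

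\section{Multi-Scale Algorithm}

The algorithm starts from a constant factor solution $\br$ and uses it to assign each vertex to a scale. For each scale, it solves and rounds an LP that places the vertices of this scale. Then it splices the results together, from the smallest scale to the largest. We obtain $\br$ from the polynomial-time algorithm of~\cite{CG}, so $\E[\cost(\br)]\le5\,OPT$.

\paragraph{Slack.}
Let $c(v)$ be the number of vertices $w$ with $\br(v,w)\ne d(v,w)$, and let $\theta=1/200$. A \emph{ball} is a set $B(v,h)=\{w:\br(v,w)\le h\}$ with $h\ge0$. Any two balls are nested or disjoint. The \emph{core} of a ball $X$ is $\{v\in X:c(v)\le\theta|X|\}$. The ball is \emph{clean} if its core has at least $(1-\theta)|X|$ vertices. The \emph{slack} $s(v)$ is the maximum of $c(v)/\theta$ and the sizes of all balls that contain $v$ and are not clean. Thus,
\begin{equation}\label{eq:clean}
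\text{if $v\in X$ and $|X|>s(v)$, then the ball $X$ is clean and $v$ is in its core.}
\end{equation}
A ball $X$ that is not clean satisfies $\sum_{v\in X}c(v)\ge\theta^2|X|^2$, and the maximal such balls are disjoint. Therefore,
\begin{equation}\label{eq:slack}
\sum_v s(v)\le(\theta^{-1}+\theta^{-2})\sum_v c(v)\le10^5\cost(\br).
\end{equation}

\paragraph{Classes.}
Fix a \emph{scale} $\sigma\ge0$, and let $V(\sigma)=\{v:s(v)\le\sigma\}$. Let $r(v)=r_\sigma(v)$ be the least $h$ with $|B(v,h)|>\sigma$; if $n\le\sigma$, let $r(v)=L$. We put $u,v\in V(\sigma)$ in the same \emph{class} if $\br(u,v)\le\min\{r(u),r(v)\}$. Balls around $u$ and $v$ of radius at least $\br(u,v)$ coincide. So in this case $r(u)=r(v)$, and the relation is transitive. We call the common value of $r$ on a class $K$ its \emph{height} $h_K$. For the same reason, $\br(u,v)<r(u)$ implies $r(v)=r(u)$. Hence,
\begin{equation}\label{eq:across}
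\br(u,v)\ge\max\{r(u),r(v)\}\quad\text{if $u$ and $v$ are in different classes.}
\end{equation}

An ultrametric $\rho$ on a superset of $V(\sigma)$ \emph{conforms at scale $\sigma$} if $\rho=\br$ between different classes and $\rho\le h_K$ inside each class $K$. Its \emph{groups} are the sets $\{w\in K:\rho(v,w)<h_K\}$ for $v\in K$. We say that it has \emph{small groups} if each group has at most $3\sigma$ vertices. Note that $\br$ conforms and has small groups, since $|B(v,h_K-1)|\le\sigma$ for $v\in K$ when $h_K\ge1$. At scale $0$, all heights are $0$ and all groups are empty.

By~\eqref{eq:across}, a vertex of another class is at the same $\br$-distance, at least $h_K$, from all vertices of $K$. So if we choose any ultrametric with values at most $h_K$ on each class $K$ and use $\br$ between classes, we get a conforming ultrametric on $V(\sigma)$.

\paragraph{Splicing.}
Let $\rho$ be an ultrametric on $U\supseteq V(\sigma)$ and $\tau$ an ultrametric on $V(\sigma)$, both conforming at scale $\sigma$. The \emph{splice} $\rho[\tau]_\sigma$ equals $\tau$ on $V(\sigma)$ and $\rho$ on $U\setminus V(\sigma)$. Between $z\in U\setminus V(\sigma)$ and $w\in V(\sigma)$, it equals $\max\{\rho(z,w),r_\sigma(w)\}$.

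\paragraph{Local search.}
Let $\rho$ be an ultrametric on $V$. Take a set $Y$, an ultrametric $\tau$ on $Y$, a vertex $a\in V$, and a value $h\in\{1,\dots,L\}$ that is at least the diameter of $\tau$. To \emph{graft} $(Y,\tau)$ at $(a,h)$, we use $\tau$ on $Y$, keep $\rho$ on $V\setminus Y$, and set the distance between $y\in Y$ and $w\notin Y$ to $\max\{h,\rho(a,w)\}$. The result is an ultrametric. We allow only grafts in which $Y$ is a single vertex or the core of a ball, and $\tau$ is the restriction of $\rho$ or of $\br$. An ultrametric is \emph{stable} for an input if no allowed graft lowers its cost on that input.

\paragraph{Scales.}
Let $M=\Theta(1/\varepsilon)$ be a sufficiently large integer, and let $\eta=2^{-M}/M$. For a shift $i\in\{1,\dots,M\}$, put $\sigma_0=0$ and $\sigma_j=2^{i+(j-1)M}$ for $j\ge1$. Write $V_j=V(\sigma_j)$ and $Z_j=V_j\setminus V_{j-1}$, and let $J$ be the first index with $V_J=V$. Let $E_j$ be the set of pairs in $V_j$ with an endpoint in $Z_j$. The input $d_j$ equals $d$ on $E_j$ and $\br$ on all other pairs. We use the shift that minimizes
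$$\Lambda=\sum_{j\ge1}\sigma_{j-1}|Z_j|.$$

\paragraph{Linear program.}
Consider a class $K$ at scale $\sigma_j$, where $j\ge1$. Let $h=h_K$ and $\Delta=3\sigma_j$. The vertices of $K\cap Z_j$ are \emph{free}. The relation $\br(u,v)<h$ splits the other vertices of $K$ into \emph{blocks}. An \emph{item} is a free vertex or a block. An \emph{atom} is a pair $A=(S,\tau)$, where $S\subseteq K$ consists of free vertices and at most one whole block, $1\le|S|\le\Delta$, and $\tau$ is an ultrametric on $S$ that has values below $h$ and equals $\br$ on the block. Its \emph{gain} is
$$f(A)=\#\{\text{pairs in $S$ with }d_j=\tau\}-\#\{\text{pairs in $S$ with }d_j=h\}.$$
A partition of $K$ into atoms, with distance $h$ between atoms, is an ultrametric. Its cost on $d_j$ is $N_K-\sum_A f(A)$, where $N_K$ is the number of pairs in $K$ with $d_j\ne h$. Our LP is
$$\text{maximize }\sum_A f(A)z_A\quad\text{subject to }z\ge0\text{ and }\sum_{A\ni I}z_A=1\text{ for every item }I.$$
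The \emph{cost} of a solution $z$ is $N_K-\sum_A f(A)z_A$.

\begin{figure}[t]
\begin{mdframed}[linewidth=0.5pt]
\textbf{Initialization phase}
\begin{itemize}[noitemsep,topsep=2pt]
\item Compute $\br$, the slacks $s(v)$, and the scales $\sigma_0,\dots,\sigma_J$.
\end{itemize}
\textbf{Optimization phase.} For $j=1,\dots,J$:
\begin{itemize}[noitemsep,topsep=2pt]
\item For each class at scale $\sigma_j$, solve the LP (Lemma~\ref{lem:lp}) and round the solution (Lemma~\ref{lem:round}). Use $\br$ between classes. Call the resulting ultrametric on $V_j$ $\rho_j$.
\item Starting from $\br[\rho_j]_{\sigma_j}$, apply allowed grafts that lower the cost on $d_j$ until there are none. Call the resulting ultrametric on $V$ $\rho'_j$.
\end{itemize}
\textbf{Splicing phase}
\begin{itemize}[noitemsep,topsep=2pt]
\item Let $\phi_0=\br|_{V_0}$. For $j=1,\dots,J$, let $\phi_j=(\rho'_j|_{V_j})[\phi_{j-1}]_{\sigma_{j-1}}$. Output $\phi_J$.
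\end{itemize}
\end{mdframed}
\caption{Algorithm 1 for Ultrametric Violation Distance}
\label{fig:alg}
\end{figure}

Figure~\ref{fig:alg} gives the pseudo-code. Since $s(v)\le200n$, there are $O(\log n)$ scales. Each local search makes at most $n^2$ improvements, and each improvement is one of polynomially many grafts. Solving an LP takes time $n^{\mathrm{poly}(1/\eta)}$. So the total running time is $n^{2^{O(1/\varepsilon)}}$.

\subsection{Approximation Factor}

We first show that splicing is cheap.

\begin{lemma}\label{lem:splice}
The splice $\rho[\tau]_\sigma$ has the following properties.
\begin{enumerate}[label=(\alph*),noitemsep]
\item It is an ultrametric.
\item If $\rho$ has small groups at scale $\sigma$, then the splice changes at most $3\sigma$ distances from each $z\in U\setminus V(\sigma)$.
\item If $\sigma'\ge\sigma$, $U=V(\sigma')$, and $\rho$ conforms at scale $\sigma'$, then so does the splice.
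\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $r=r_\sigma$ on $V(\sigma)$ and $r=0$ elsewhere. The function $\max\{\rho(u,v),r(u),r(v)\}$ of distinct vertices $u,v$ is an ultrametric. By~\eqref{eq:across}, the splice differs from it only inside classes. Triples in $V(\sigma)$ use the ultrametric $\tau$. It remains to consider $w,w'$ in a class of height $h$ and $z\notin V(\sigma)$. Since $\rho(w,w')\le h$, we have $\max\{\rho(z,w),h\}=\max\{\rho(z,w'),h\}\ge\tau(w,w')$, as required.

(b) If $\rho(z,w)<r(w)$ and $\rho(z,w')<r(w')$, then $\rho(w,w')<\max\{r(w),r(w')\}$. By~\eqref{eq:across}, $w$ and $w'$ are in the same class, and hence in the same group of $\rho$.

(c) We have $r_\sigma\le r_{\sigma'}$, so each class at scale $\sigma$ lies in a class at scale $\sigma'$. If the splice changes the distance of a pair, then either the pair lies in one class at scale $\sigma$, or its old distance is below $r_\sigma(w)$ for an endpoint $w\in V(\sigma)$. In both cases, the pair lies in one class at scale $\sigma'$. Its new distance is at most the height of that class.
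\end{proof}

The analysis rests on three more lemmas, which we prove in the next three subsections. The first says that local search recovers the large-scale structure of $\br$ exactly, at all scales at once.

\begin{lemma}\label{lem:stable}
Let $d'$ be an input that equals $d$ or $\br$ on each pair. If $\rho$ is stable for $d'$, then $\rho$ conforms and has small groups at every scale $\sigma\ge0$.
\end{lemma}

\begin{lemma}\label{lem:lp}
For a class $K$ at scale $\sigma_j$, an LP solution whose value is within $\eta\sigma_j|K\cap Z_j|$ of the optimum can be found in time $n^{\mathrm{poly}(1/\eta)}$.
\end{lemma}

\begin{lemma}\label{lem:round}
Given an LP solution $z$ for a class $K$, we can find in polynomial time a random ultrametric on $K$, with values at most $h_K$, whose expected cost on $d_j$ is at most $5/3$ times the cost of $z$.
\end{lemma}

The rounding may break blocks. This is why the algorithm runs local search: by Lemma~\ref{lem:stable}, $\rho'_j$ conforms and has small groups at both scales $\sigma_{j-1}$ and $\sigma_j$. By Lemma~\ref{lem:splice} and induction, every $\phi_j$ is a well-defined ultrametric that conforms at scale $\sigma_j$.

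\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on $\br$. Call an ultrametric on $V_j$ \emph{admissible} if it equals $\br$ on $V_{j-1}$, and it conforms and has small groups at scale $\sigma_j$. Let $OPT_j$ be the least number of disagreements of an admissible ultrametric with $d$ on $E_j$.

An optimal ultrametric $\rho^*$ is stable for $d$. By Lemmas~\ref{lem:stable} and~\ref{lem:splice}, the splice $(\rho^*|_{V_j})[\br|_{V_{j-1}}]_{\sigma_{j-1}}$ conforms at scale $\sigma_j$. Its groups are small. Indeed, a group that contains a vertex of $Z_j$ lies in a group of $\rho^*$, because splicing does not decrease the distances from that vertex. Any other group lies in a group of $\br$. So the splice is admissible. The sets $E_j$ are disjoint, and Lemma~\ref{lem:splice}(b) gives
$$\sum_j OPT_j\le OPT+3\Lambda.$$

The groups of an admissible ultrametric are atoms, so it gives an LP solution for each class. It also has the same distances between classes as $\rho_j$. By Lemmas~\ref{lem:lp} and~\ref{lem:round}, the expected cost of $\rho_j$ on $d_j$ is at most $\frac53(OPT_j+\eta\sigma_j|Z_j|)$.

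Passing from $\rho_j$ to $\br[\rho_j]_{\sigma_j}$ adds at most $3\sigma_j|V\setminus V_j|$ disagreements with $d_j$. The scales grow geometrically, so these terms sum to at most $6\Lambda$. Local search does not increase the cost, and the splicing phase changes at most $3\sigma_{j-1}|Z_j|$ pairs of $E_j$. Finally, $\phi_0$ has no disagreements, because $c(v)=0$ on $V_0$. Therefore,
$$\E[\cost(\phi_J)]\le\frac53\,OPT+14\Lambda+\frac53\,\eta\sum_j\sigma_j|Z_j|.$$

A nonzero slack is at least $1$, so $\sigma_j\le2^Ms(v)$ for $v\in Z_j$. The contribution of $v$ to $\Lambda$ is zero or a power of two below $s(v)$, and different shifts give different powers. Hence, the best shift has $\Lambda\le\frac2M\sum_v s(v)$. By~\eqref{eq:slack},
$$\E[\cost(\phi_J)]\le\frac53\,OPT+\frac{30}{M}\sum_v s(v)\le\frac53\,OPT+\frac{3\cdot10^6}{M}\cost(\br).$$
We now take the expectation over $\br$ and choose $M\ge1.5\cdot10^7/\varepsilon$.
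\end{proof}

\subsection{Stable Ultrametrics}

We now prove Lemma~\ref{lem:stable}. Say that a pair \emph{deviates} if its current distance differs from its $\br$-distance. A graft of $Y$ changes only pairs that meet $Y$, and $d'$ differs from $\br$ on at most $\sum_{y\in Y}c(y)$ of them. Since $\rho$ is stable,
\begin{equation}\label{eq:drop}
\text{an allowed graft of $Y$ lowers the number of deviating pairs by at most }2\sum_{y\in Y}c(y).
\end{equation}

\begin{claim}\label{cl:core}
If $X$ is a clean ball of $\br$-diameter $h$, then its core has $\rho$-diameter at most $h$.
\end{claim}
\begin{proof}
Let $Y$ be the core and $N=|X|$. We may assume that $N\ge2$. For $y\in Y$, let $I(y)$ and $O(y)$ count the deviating pairs $(y,w)$ with $w\in X$ and with $w\notin X$, respectively. Let $a\in Y$ minimize $O$.

Graft $(Y,\br|_Y)$ at $(a,h)$. Before the graft, at least $\sum_{y\in Y}(O(y)+I(y)/2)$ pairs that meet $Y$ deviate. For $w\notin X$ and $y\in Y$, we have $\br(y,w)=\br(a,w)>h$. So after the graft, at most $|Y|(O(a)+\theta N)$ such pairs deviate. By~\eqref{eq:drop}, and because $O(y)\ge O(a)$,
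$$\sum_{y\in Y}\big(O(y)-O(a)+I(y)\big)\le6\theta N|Y|.$$
Call $y$ \emph{good} if $y\in Y$ and $O(y)+I(y)\le O(a)+N/5$. By Markov's inequality, all but at most $31\theta N$ vertices of $X$ are good.

Suppose that $v\in Y$ is not good. Let $y$ be a good vertex nearest to $v$ in $\br$, and graft $v$ at $(y,\br(v,y))$ in $\rho$. If $\br(v,w)\ge\br(v,y)$ and $\rho(y,w)=\br(y,w)$, then the new distance from $v$ to $w$ is $\max\{\br(v,y),\br(y,w)\}=\br(v,w)$. Every $w$ with $\br(v,w)<\br(v,y)$ lies in $X$ and is not good. Hence, \eqref{eq:drop} gives
$$O(v)+I(v)\le O(a)+N/5+31\theta N+2\theta N.$$
Thus, $I(v)<N/2$ for every $v\in Y$, good or not. For any $u,v\in Y$, some $w\in X$ then has $\rho(u,w)=\br(u,w)$ and $\rho(v,w)=\br(v,w)$. So $\rho(u,v)\le h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
If $n\le\sigma$, there is nothing to prove. Otherwise, let $u,v\in V(\sigma)$ and $H=\max\{\br(u,v),r(v)\}$. The ball $B(v,H)$ has more than $\sigma$ vertices. By~\eqref{eq:clean} and Claim~\ref{cl:core}, $\rho(u,v)\le H$. This shows that $\rho\le h_K$ inside each class $K$ and, by~\eqref{eq:across}, that $\rho\le\br$ between classes.

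Now let $u$ and $v$ be in different classes, say with $H=\br(u,v)>r(v)$. The ball $X=B(v,H-1)$ has size $N>\sigma$. So it is clean, and its core $Y$ contains $v$ and has $\rho$-diameter below $H$. Let
$$W=\{w:\br(v,w)=H\text{ and }\rho(v,w)<H\}.$$
We must show that $u\notin W$. Graft $(Y,\rho|_Y)$ at $(v,H)$. This only raises some distances below $H$ to $H$. All pairs in $Y\times W$ stop deviating, and only pairs in $Y\times(X\setminus Y)$ can start deviating. By~\eqref{eq:drop}, $|W|\le3\theta N$.

Suppose that $u\in W$, and instead graft $u$ at $(u,H)$. All pairs in $\{u\}\times Y$ stop deviating. A pair $(u,w)$ starts deviating only if $\rho(u,w)=\br(u,w)<H$, and then $w\in W$. Since $c(u)\le\theta\sigma\le\theta N$, \eqref{eq:drop} gives $(1-\theta)N-3\theta N\le2\theta N$, which is false. Hence, $\rho$ conforms.

Finally, let $G$ be the group of a vertex $v$ in a class of height $h\ge1$. Graft $v$ at $(v,h)$. Since $|B(v,h-1)|\le\sigma$, at least $|G|-\sigma$ pairs stop deviating and at most $\sigma$ start. By~\eqref{eq:drop}, $|G|\le2\sigma+2\theta\sigma\le3\sigma$.
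\end{proof}

\subsection{Solving the Linear Program}

We now prove Lemma~\ref{lem:lp}. Call a pair in $K$ \emph{close} if its $d_j$-value is below $h$. Each vertex $v$ of $K$ is in at most $|B(v,h-1)|+c(v)\le\Delta$ close pairs, and each block has at most $\Delta$ vertices. Let $k=\lceil54/\eta\rceil$. Given prices $q\ge0$ on the items, let $q(A)$ be the total price of the items in $A$. The \emph{profit} of $A$ is $f(A)-q(A)$. We give the empty set profit $0$.

\begin{claim}\label{cl:oracle}
In time $n^{\mathrm{poly}(k)}$ times a polynomial in the bit length of $q$, we can find an atom or the empty set with the following property. For every atom $A$ with $m$ free vertices, its profit is at least the profit of $A$ minus $9\Delta m/k$.
\end{claim}
\begin{proof}
Fix $A=(S,\tau)$. Let $X$ be its block (possibly empty), and let $T$ be its set of $m\le\Delta$ free vertices. In three steps, we turn $A$ into a candidate that can be reconstructed from $\mathrm{poly}(k)$ vertices and integers of polynomial magnitude. The algorithm tries all such descriptions and returns the most profitable valid candidate. Single blocks and the empty set are also candidates, so we are done whenever $T$ is empty.

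\emph{Step 1: a small universe.} Sample $k$ vertices of $T$ independently and uniformly. Let $U$ consist of the free vertices that are close to a sampled vertex or to at least $\Delta/k$ vertices of $X$. Then $|U|\le2k\Delta$. Delete $T\setminus U$ from the atom. Since $q\ge0$, the profit drops by at most the number of deleted close pairs. At most $\Delta m/k$ of them meet $X$. A vertex that is close to $D$ vertices of $T$ is deleted with probability at most $(1-D/m)^k$, and $D(1-D/m)^k\le m/k$. So for some sample, we lose at most $2\Delta m/k$. From now on, $T\subseteq U$.

\emph{Step 2: a skeleton.} Consider the $\tau$-balls that contain at least $\Delta/k$ vertices of $T$. The minimal ones are disjoint, so a set $R\subseteq T$ with $1\le|R|\le k$ meets them all. To describe $\tau$ on $X\cup R$, we list the vertices of $R$ after those of $X$. For each one, we name a nearest earlier vertex (if any) and the distance to it.

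A \emph{position} is a pair $\pi=(a,\ell)$ with $a\in X\cup R$ and $1\le\ell<h$. Each $a\in X\cup R$ has the special position $(a,0)$. Define
$$D\big((a,\ell),(a',\ell')\big)=\max\{\ell,\ell',\tau(a,a')\}.$$
This function satisfies the ultrametric inequality. So any assignment of positions to further vertices extends $\tau|_{X\cup R}$ to an ultrametric with values below $h$.

Give $v\in T\setminus R$ the position $(a_v,\ell_v)$, where $a_v$ is a nearest vertex of $X\cup R$ and $\ell_v=\tau(v,a_v)$. This reproduces $\tau(v,w)$ whenever $\tau(v,w)\ge\max\{\ell_v,\ell_w\}$. The ball $\{w:\tau(v,w)<\ell_v\}$ misses $X\cup R$, so it has fewer than $\Delta/k$ vertices. Hence, we lose at most $\Delta m/k$.

\emph{Step 3: choosing vertices and positions.} With the skeleton fixed, a solution is a subset of $U\setminus R$ with a position $\pi_v$ for each chosen vertex. Up to a constant, its profit is
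$$\sum_v\lambda_v(\pi_v)+\sum_{\{v,w\}}\psi_{vw}(\pi_v,\pi_w),$$
where $\lambda_v$ accounts for the price of $v$ and its pairs with $X\cup R$, and
$$\psi_{vw}(\pi,\pi')=\mathbf 1\big(D(\pi,\pi')=d_j(v,w)\big)-\mathbf 1\big(d_j(v,w)=h\big).$$
Split $U\setminus R$ in a fixed way into $k^2$ parts of size at most $\lceil2\Delta/k\rceil$. We update the solution one part at a time. Suppose that it has $m_i$ vertices in the current part, and let $Q$ be its set of vertices in the other parts. Sample $b$ vertices of $Q$ independently and uniformly, with their current positions. For every $v$ in the part and every position $\pi$, estimate $\sum_{w\in Q}\psi_{vw}(\pi,\pi_w)$ by $|Q|$ times the sample average (or by $0$ if $Q$ is empty). Then choose $m_i$ vertices of the part, and positions for them, that maximize the sum of $\lambda_v$ and these estimates.

Let $\xi_v$ be the largest estimation error for $v$ over all positions. Any two sets of the form $\{\pi:D(\pi,\pi_w)\le\ell\}$ are nested or disjoint, and membership in two such sets determines $\psi_{vw}(\pi,\pi_w)$. So as $\pi$ varies, the values on any $b$ vertices of $Q$ form at most $2b+1$ patterns. The standard uniform convergence bound for a class with polynomial growth function~\cite{VC} gives $\E[\xi_v]=O\big(m\sqrt{(\log b)/b}\big)$. This is at most $m/k^2$ for a suitable $b=\mathrm{poly}(k)$. Fix a sample for which the average of $\xi_v$ over the part is at most $m/k^2$.

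The update loses at most $2\sum_v\xi_v$ through the estimates, and at most $m_i(m_i-1)\le2\Delta m_i/k$ on pairs inside the part. Over all parts, the loss is at most $2|U|m/k^2+2\Delta m/k\le6\Delta m/k$. The number of chosen vertices does not change, so the result is an atom. It is determined by $X$, the sample of Step 1, the skeleton, the numbers $m_i$, and the samples of Step 3 with their positions.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
If $K$ has no free vertices, its blocks form the only solution. Otherwise, let $\delta=9\Delta|K\cap Z_j|/k$. An atom made of one item has nonnegative gain. So we may relax the constraints to $\sum_{A\ni I}z_A\le1$ and pad the solution afterwards. The dual of the relaxed LP minimizes $\sum_Iq_I$ subject to $q\ge0$ and $q(A)\ge f(A)$ for all atoms. Let $F$ be the optimal value.

Given $q\ge0$, Claim~\ref{cl:oracle} either finds a violated dual constraint or shows that $q$ becomes feasible when we raise the price of each free vertex by $9\Delta/k$. In the second case, $\sum_Iq_I\ge F-\delta$. Fix a number $\Gamma<F-\delta$, and run the ellipsoid method on the dual with the extra constraint $\sum_Iq_I\le\Gamma$. Every query yields a violated constraint, so the method ends with polynomially many constraints that are jointly infeasible~\cite{GLS}. By duality, the LP restricted to the corresponding atoms has value greater than $\Gamma$. We try all multiples $\Gamma$ of $\delta$ in $[0,n^2]$, and also $z=0$. The best solution found has value at least $F-2\delta\ge F-\eta\sigma_j|K\cap Z_j|$.
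\end{proof}

\subsection{Pivot Rounding}

It remains to prove Lemma~\ref{lem:round}. We write $d$ for $d_j$. A pair $e$ in $K$ is \emph{negative} if $d(e)=h$ and \emph{positive} otherwise. Let $y_e$ be the total weight $z_A$ of the atoms that contain $e$, and let $p_e=1-y_e$. An atom $(S,\tau)$ \emph{errs} on a positive pair $e\subseteq S$ if $\tau(e)\ne d(e)$. Let $\omega_e$ be the total weight of such atoms. Then the cost of $z$ equals $\sum_ex_e$, where $x_e=p_e+\omega_e$ for positive pairs and $x_e=y_e$ for negative pairs.

A positive pair is \emph{short} if $y_e\ge2/3$, \emph{medium} if $4/9\le y_e<2/3$, and \emph{long} otherwise. Short and medium pairs are \emph{active}. We use two procedures. Each repeatedly removes a set $C$ of remaining vertices and defines an ultrametric on it with values at most $h$. Vertices of different sets get distance $h$.

\paragraph{Atom rounding (with probability $3/4$).}
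Among the atoms that contain a remaining vertex, sample $(S,\tau)$ with probability proportional to its weight. Let $C$ be the set of remaining vertices of $S$, and use $\tau$ on $C$.

\paragraph{Pivot rounding (with probability $1/4$).}
Pick a uniformly random remaining vertex $u$ as the pivot. Sample an atom $A=(S,\tau)$ that contains $u$ with probability $z_A$. Let $C$ consist of $u$, all remaining $v$ such that $(u,v)$ is short, and all remaining $v\in S$ such that $(u,v)$ is medium. Use $\tau$ on $C\cap S$. Insert each $v\in C\setminus S$ at distance $\min\{d(u,v),h\}$ from $u$. The distance from such a vertex $v$ to any other $w\in C$ is the larger of their two distances to $u$.

\medskip
In atom rounding, the first sampled atom that meets a pair decides its distance. So the probability that $e$ is a disagreement is
$$\kappa_e=\frac{2p_e+\omega_e}{1+p_e}\ \text{ if $e$ is positive},\qquad\kappa_e=\frac{y_e}{2-y_e}\ \text{ if $e$ is negative}.$$
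Give $e$ the \emph{budget} $b_e=\frac{20}3x_e-3\kappa_e$. Since $\frac34\kappa_e+\frac14b_e=\frac53x_e$, it suffices to show that pivot rounding has expected cost at most $\sum_eb_e$.

Let $g(p)=\frac{20p}3-\frac{6p}{1+p}$ and $g_e=g(p_e)$. A positive pair has $b_e\ge g_e+3\omega_e$, and a negative pair has $b_e=\frac{11}3-g_e\ge0$. The function $g$ is increasing and convex on $[0,1]$, and
\begin{equation}\label{eq:g}
g_e\ge\tfrac23p_e,\qquad g_e-1\ge\tfrac53-3y_e,\qquad g_e-1\ge\tfrac73-4y_e.
\end{equation}
The last two inequalities reduce to $11p^2-6p+1\ge0$ and $(2p-1)^2\ge0$. In particular, long pairs have $g_e-1\ge5/9$, and medium pairs have $g_e-1\ge-1/3$ and $g_e\ge p_e$.

As in the analyses of \textsc{Pivot} in~\cite{ACN,CM}, a pair of remaining vertices is \emph{settled} when $C$ meets it. Every pair is settled once. Fix a step of the procedure and its set of remaining vertices. The \emph{surplus} of a remaining pair $e$ at a pivot $u$ is
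$$b_e\Pr(e\text{ is settled}\mid u)-\Pr(e\text{ is settled as a disagreement}\mid u).$$
We will show that the sum of all surpluses, over all pairs and pivots, is nonnegative. Summing over the steps then proves the lemma.

First, let the pivot be an endpoint of $e$. Then $e$ is always settled. A negative pair is never a disagreement, and a long pair has $b_e\ge1$. A medium pair is a disagreement with probability $p_e+\omega_e\le b_e$. A short pair with $d(e)<h$ is a disagreement with probability $\omega_e\le b_e$. A short pair with $d(e)>h$ has $\omega_e=y_e$, so $b_e\ge2$. Thus, all these surpluses are nonnegative. We collect the other surpluses by triples.

\begin{claim}
For every triple of remaining vertices, the surpluses of its three pairs, each taken at the opposite vertex, have a nonnegative sum.
\end{claim}
\begin{proof}
Number the pairs $1,2,3$, and denote the sum by $\Sigma$. Let $t$ be the total weight of the atoms that contain the triple. Any two of the pairs share a vertex, whose atoms have total weight $1$. Hence,
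$$y_e+y_{e'}-1\le t\le y_e\quad\text{for }e\ne e'.$$
Let $\gamma_e$ be the probability that $e$ is settled when the opposite vertex is the pivot. The surplus of a positive pair $e$ is at least $(g_e-1)\gamma_e$. If the other two pairs are active, then $e$ gets the correct distance from $\tau$ with probability at least $t-\omega_e$. Also, $\gamma_e\ge4/9$, so $3\omega_e\gamma_e\ge\omega_e$. In this situation, the surplus is at least
\begin{equation}\label{eq:both}
(g_e-1)\gamma_e+t.
\end{equation}

\emph{Case 1: at most one pair is active.} Only long and negative pairs can be settled, and $C$ never contains both endpoints of such a pair. So all three surpluses are nonnegative.

\emph{Case 2: all pairs are short.} Here $\gamma_e=1$ for all $e$. Let $P=p_1+p_2+p_3\le1$ and $\Omega=\omega_1+\omega_2+\omega_3$. Averaging the three lower bounds on $t$ gives $1-t\le2P/3$. Each pair $e$ is a disagreement with probability at most $1-t+\omega_e$.

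Suppose that the three input values are below $h$ and form an ultrametric. Then at least two pairs attain the largest value. Such a pair $(v,w)$ has $d(v,w)=\max\{d(u,v),d(u,w)\}$, where $u$ is the opposite vertex. By the insertion rule, it gets the correct distance unless the sampled atom errs on a pair of the triple. So the three disagreement probabilities sum to at most $3\Omega+1-t$, while the budgets sum to at least $3\Omega+2P/3$.

Otherwise, every atom that contains the triple errs on one of its pairs, so $\Omega\ge t$. By~\eqref{eq:g}, $g_1+g_2+g_3\ge3P-1$. Therefore,
$$\Sigma\ge3P-1+2\Omega-3(1-t)\ge3P+1-5(1-t)\ge1-P/3>0.$$

\emph{Case 3: all pairs are active, but not all are short.} Let $y_1\ge y_2\ge y_3$, so $4/9\le y_3<2/3$. By~\eqref{eq:g} and~\eqref{eq:both},
$$\Sigma\ge3t+\sum_e\min\{0,\tfrac53-3y_e\}.$$
This is nonnegative if $y_1\le5/9$. Otherwise, we use $t\ge y_1+y_2-1$. If $y_2\le5/9$, we get $\Sigma\ge3y_2-4/3\ge0$. If $y_2>5/9$, we get $\Sigma\ge1/3+\min\{0,5/3-3y_3\}\ge0$.

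\medskip
In the last two cases, exactly two pairs are active. Let them be $1$ and $2$, with $y_1\ge y_2$, and put $Y=y_1+y_2$. Then $\gamma_1=1$ if pair $2$ is short, and $\gamma_1=y_2$ if it is medium. The same holds with the two pairs exchanged.

\emph{Case 4: pair $3$ is long.} If pair $1$ is short, then $\gamma_2=\gamma_3=1$, and $(g_1-1)\gamma_1\ge\frac53-3y_1$ because the right side is negative. Since $Y\le1+t$ and $t\le y_3<4/9$,
$$\Sigma\ge\tfrac{10}3-3Y+\tfrac73-4y_3+t\ge\tfrac83-6y_3>0.$$
If both active pairs are medium, then $\gamma_3=Y-t$, and $\Sigma\ge-\frac13Y+\frac59(Y-t)+t>0$.

\emph{Case 5: pair $3$ is negative.} Its surplus is at least $b_3\gamma_3$ minus the probability that $C$ contains both of its endpoints.

Suppose that both active pairs are short. Then $\Sigma\ge\frac23+g(p_1)+g(p_2)-g(p_3)$, and $p_3\le p_1+p_2$. By convexity, $g(p_1+p_2)-g(p_1)-g(p_2)$ is nondecreasing in $p_1$ and $p_2$. So it is at most $g(2/3)-2g(1/3)=3/5$, and $\Sigma>0$.

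Otherwise, $t\le y_2<2/3$. The budget of a negative pair increases with $y_e$, so
$$b_3\ge t\Big(\frac{20}3-\frac3{2-t}\Big)\ge4t.$$
If pair $1$ is short, then $\gamma_3=1$, $t\ge y_2-p_1$, and $p_1\le1/3$. Hence,
\begin{align*}
\Sigma&\ge\big(3p_1-\tfrac43\big)y_2+\big(\tfrac73-4y_2\big)+4(y_2-p_1)-y_2\\
&=\tfrac73(1-y_2)-p_1(4-3y_2)\ \ge\ 1-\tfrac43y_2\ >\ 0.
\end{align*}
If both active pairs are medium, then $8/9\le Y<4/3$ and $\gamma_3=Y-t\ge Y/2$. The surplus of pair $3$ is at least $t(2Y-1)\ge(Y-1)(2Y-1)$. By~\eqref{eq:g}, the other two surpluses sum to at least $\frac73Y-8y_1y_2\ge\frac73Y-2Y^2$. So $\Sigma\ge1-\frac23Y>0$.
\end{proof}

This completes the proofs of Lemma~\ref{lem:round} and Theorem~\ref{thm:main}.

\end{document}
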